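\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lz}{L^2_\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\underline{Step #1.}}
\begin{document}

\title{Uniqueness of the cartoon-texture decomposition\\ in Meyer's ``$u+v$'' model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyer's model splits an image as $f=u+v$ by minimizing the total variation of $u$ plus $\lambda$ times the $G$-norm of $v$. Neither term is strictly convex, and the uniqueness of this decomposition has been an open question. It is proved that on the plane the minimizer is unique for every $\lambda>0$ whenever $f$ has no edges, for instance when $f$ is continuous or belongs to $H^{1/2}$. This regularity threshold is sharp. On a bounded convex domain, uniqueness is generic if and only if the domain contains no rectangle with two opposite sides on the boundary. In particular, on a rectangle it fails for an open set of images and parameters. It is also shown that the unique cartoon of a Lipschitz image can be a nonzero multiple of a characteristic function. The proofs combine duality, inner variations, and the rigidity of curves of constant curvature.
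\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A basic task in image analysis is to write an observed gray-scale image $f:\Omega\to\R$ as a sum $u+v$. The cartoon $u$ should carry the homogeneous regions and their contours, and $v$ should carry texture and noise. Variational methods define this decomposition as the minimizer of an energy, so one needs to know that there is only one minimizer.

Throughout the paper, $\Omega$ is either $\R^2$ or a bounded, convex, open subset of $\R^2$. We assume that $f\in L^2(\Omega)$ and write $\TV(u):=|Du|(\Omega)$. Rudin, Osher, and Fatemi \cite{ROF} minimize $\TV(u)+\lambda\|f-u\|_{L^2}^2$. For this energy, uniqueness follows from strict convexity. Meyer \cite{Me} observed that oscillating patterns are better measured by the norm dual to the total variation,
\begin{equation}\label{Gnorm}
\|v\|_G:=\sup\Big\{\int_\Omega vh\dd x:\ h\in L^2(\Omega),\ \TV(h)\le1\Big\}.
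\end{equation}
Equivalently, $\|v\|_G$ is the least $L^\infty$-norm of a vector field with divergence $v$ and, if $\Omega$ is bounded, with zero normal trace (see \cite{AA,KOX}). He proposed the model
\begin{equation}\label{M}
\min_{u\in L^2(\Omega)}\big\{\TV(u)+\lambda\|f-u\|_G\big\},\qquad\lambda>0.
\end{equation}
Meyer worked on $\R^2$, and Aubert and Aujol \cite{AA} adapted the model to bounded domains. It led to many numerical methods, starting with \cite{VO} and \cite{AABC}. The latter approximates the constrained version
\begin{equation}\label{Cm}
\min_{u\in L^2(\Omega)}\big\{\TV(u):\ \|f-u\|_G\le\mu\big\},\qquad\mu>0.
\end{equation}

Both problems have solutions, by the direct method. Ferreira, Fonseca, and Mascarenhas \cite{FFM}, who use \eqref{M} for the brightness of a color image, record its uniqueness as an open problem. Awi and Gupta \cite{AG} do the same for \eqref{Cm}, and they give numerical evidence for uniqueness in a discrete version.

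Some restriction on the data is needed, as the following elementary example shows (cf.\ \cite{Ha}). On $\R^2$, the isoperimetric inequality gives $\|u\|_G\le\TV(u)/4\pi$, with equality for characteristic functions of discs. So $u=0$ is the only minimizer of \eqref{M} if $\lambda<4\pi$. If $\lambda=4\pi$ and $f$ is the characteristic function of a disc, then $tf$ is a minimizer for every $t\in[0,1]$. This example concerns one value of $\lambda$, and it says nothing about \eqref{Cm}. Optimality conditions for \eqref{M} were derived in \cite{KO}, and exact decompositions were studied in \cite{Du,Ha}. We are not aware of a uniqueness theorem for a general class of images.

We will see that on the plane the edges of $f$ are the only source of non-uniqueness. In what follows, $J_b$ is the jump set of a function $b\in BV_{\rm loc}(\Omega)$.

\begin{definition}
A function is called soft if it is a finite sum of functions $g$, each of which belongs to $L^p_{\rm loc}(\Omega)$ for some $p\in(1,\infty]$ and satisfies
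\begin{equation}\label{soft}
\|g(\cdot+y)-g\|_{L^p(K)}=o(|y|^{1/p})\quad\text{as }y\to0,\text{ for every compact }K\subset\Omega.
\end{equation}
An image $f\in L^2(\Omega)$ is called edge-free if $f=b+g$, where $g$ is soft, $b\in BV_{\rm loc}(\Omega)$, and $\Hu(J_b)=0$.
\end{definition}

An image is edge-free if it is continuous, or if it belongs to $H^{1/2}_{\rm loc}(\Omega)$, or more generally to $W^{1/p,p}_{\rm loc}(\Omega)$ for some $1\le p<\infty$. The principal theorem concerns Meyer's original setting.

\begin{theorem}\label{T1}
Let $\Omega=\R^2$, and let $f\in L^2(\R^2)$ be edge-free. Then \eqref{M} has exactly one minimizer for every $\lambda>0$, and \eqref{Cm} has exactly one minimizer for every $\mu>0$.

Moreover, if $f_n\to f$ in $L^2(\R^2)$ and $\lambda_n\to\lambda>0$, then any minimizers of \eqref{M} with data $(f_n,\lambda_n)$ converge in $L^1_{\rm loc}(\R^2)$ to the minimizer with data $(f,\lambda)$. The images for which \eqref{M} has a unique minimizer for all $\lambda>0$ form a dense $G_\delta$ subset of $L^2(\R^2)$.
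\end{theorem}

The next result describes what happens when edges are present.

\begin{theorem}\label{T2}
Let $\Omega=\R^2$.
\begin{itemize}
\item[(a)] Let $f=b+g\in L^2(\R^2)$, with $b\in BV_{\rm loc}(\R^2)$ and $g$ soft. Two minimizers of \eqref{Cm} that have the same one-sided traces $\Hu$-a.e.\ on $J_b$ are equal. The same holds for \eqref{M}, for all but countably many $\lambda$.
\item[(b)] For every $\lambda>4\pi$, there is a compactly supported $f\in BV(\R^2)\cap L^\infty(\R^2)$ such that \eqref{M}, and also \eqref{Cm} with $\mu=1$, has an infinite-dimensional set of minimizers.
\end{itemize}
\end{theorem}

The images in (b) satisfy \eqref{soft} for every $p$ with $O$ in place of $o$, and they belong to $H^s(\R^2)$ for every $s<1/2$. So the threshold in Theorem~\ref{T1} is sharp.

On a bounded domain, the answer depends on the shape of the boundary. We call \emph{band} an open rectangle contained in $\Omega$ that has two opposite sides on $\partial\Omega$. Strictly convex domains and triangles have no bands.

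\begin{theorem}\label{T3}
Let $\Omega\subset\R^2$ be bounded, convex, and open.
\begin{itemize}
\item[(a)] Assume that $\Omega$ has no band. If $f$ is edge-free, then \eqref{Cm} has exactly one minimizer for every $\mu>0$, and \eqref{M} has exactly one minimizer for all but countably many $\lambda$. The pairs $(f,\lambda)$ for which \eqref{M} has a unique minimizer form a dense $G_\delta$ subset of $L^2(\Omega)\times(0,\infty)$.
\item[(b)] Assume that $\Omega$ has a band. Then, for all $(f,\lambda)$ in a nonempty open subset of $L^2(\Omega)\times(0,\infty)$, problem \eqref{M} has an infinite-dimensional set of minimizers, all with the same value of $\|f-u\|_G$.
\item[(c)] Assume that $\Omega$ is a product of two intervals and that $f$ is edge-free. Then the difference of two minimizers of \eqref{Cm} is a function of $x_1$ only or of $x_2$ only. The same holds for \eqref{M}, for all but countably many $\lambda$.
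\end{itemize}
\end{theorem}

On a rectangle, therefore, the uniqueness questions in \cite{FFM} and \cite{AG} have a negative answer in the continuous setting. This remains so for smooth images, and it is not cured by a small perturbation of the data.

One might expect Theorem~\ref{T1} to come from regularity of the minimizer, because the Rudin--Osher--Fatemi model creates no new jumps \cite{CCN,CL,Va}. Meyer's model does not have this property.

\begin{theorem}\label{T4}
Let $\Omega=\R^2$. There exist a compactly supported Lipschitz function $f$, a number $\lambda>0$, and a nonempty, bounded, convex, open set $E$ such that the unique minimizer of \eqref{M} is $\sqrt2\,\chi_E$.
\end{theorem}

The proof of Theorem~\ref{T1} starts from the dual variable $w$ of Kindermann and Osher \cite{KO}, which is shared by all minimizers. Formally, the level lines of $u$ have curvature $w$, and the level lines of $w$ have curvature $(f-u)/\|f-u\|_G$. Given two minimizers $u_1$ and $u_2$, we deform $w$ in opposite directions in their two optimality conditions. This eliminates $f$. Pairs of opposite inner variations were used by Valkonen \cite{Va} and by Chambolle and {\L}asica \cite{CL} to study the jumps of a single minimizer.

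Two geometric arguments follow. The first takes place on the boundary of the convex hull of the supports of $u_1$ and $u_2$, and it gives $\|f-u_1\|_G=\|f-u_2\|_G$. The second shows that if $u_1\ne u_2$, then some level line is a circle along which $w$ is constant on one side. Such a circle is unstable, which contradicts minimality. In a convex domain, the same instability (cf.\ \cite{SZ}) leaves only segments that cross a band.

The arguments use level sets, and they do not apply to the vectorial version of \eqref{M} in which the color channels are coupled. We also do not know whether exceptional values of $\lambda$ really occur in Theorem~\ref{T3}(a).

Section~\ref{S2} contains notation and the facts that we need on duality and on level sets. Theorems~\ref{T1}, \ref{T2}, \ref{T3}, and \ref{T4} are proved in Sections~\ref{S3}, \ref{S4}, \ref{S5}, and \ref{S6}, respectively.

\section{Notation and Preliminaries}\label{S2}

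\subsection{Notation}

We write $|E|$ for the area of $E$ and $P(E):=\TV(\chi_E)$ for its perimeter in $\Omega$. Integrals with no domain are taken over $\Omega$. The space $\Lz$ is $L^2(\R^2)$ if $\Omega=\R^2$. If $\Omega$ is bounded, it is the subspace of $L^2(\Omega)$ of functions with zero mean. By the Sobolev--Poincar\'e inequality, there is a constant $C_\Omega$ such that
\begin{equation}\label{poinc}
\|h\|_{L^2}\le C_\Omega\TV(h)\quad\text{for }h\in\Lz,\qquad\min\{|E|,|\Omega\setminus E|\}^{1/2}\le C_\Omega P(E).
\end{equation}
So $\|\cdot\|_G$ is a continuous norm on $\Lz$, and it is infinite outside $\Lz$. By the coarea formula, $\|v\|_G$ is the supremum of $|\int_Ev|/P(E)$ over sets of finite area with $0<P(E)<\infty$, for every $v\in\Lz$.

For $BV$ functions we follow \cite{AFP}. The approximate limit of $b$ is $\tilde b$, and it exists outside a set $S_b$. The traces on $J_b$ are $b^\pm$. Recall that $S_b$ is countably rectifiable and $\Hu(S_b\setminus J_b)=0$. The measure $|Db|$ vanishes on $\Hu$-null sets, and its restriction to $\Omega\setminus J_b$ vanishes on sets of $\sigma$-finite $\Hu$-measure.

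We will use the following facts on slicing \cite[Sect.~3.11]{AFP}. Fix a unit vector $e$. The measure $D_eb$ and its variation are obtained by integrating the corresponding one-dimensional measures over the lines parallel to $e$. Let $b_\pm(x)$ be the essential limit of $b(x\pm se)$ as $s\to0^+$. At every point $x$ of almost every such line, $b_\pm(x)=\tilde b(x)$ if $x\notin J_b$. If $x\in J_b$, then $b_\pm(x)$ is the trace on the side to which $\pm e$ points.

\subsection{Duality for Meyer's Model}

The first lemma contains the optimality conditions of \cite{KO}.

\begin{lemma}\label{dual}
A function $u$ minimizes \eqref{M} if and only if there is $w\in\Lz$ such that
\begin{equation}\label{opt}
\|w\|_G\le1,\qquad\TV(w)\le\lambda,\qquad\int wu=\TV(u),\qquad\int w(f-u)=\lambda\|f-u\|_G.
\end{equation}
Any such $w$ satisfies \eqref{opt} with every minimizer. Moreover, $\int w(f-u)=\TV(w)\|f-u\|_G$.
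\end{lemma}

\begin{proof}
If $\Omega$ is bounded, we subtract the mean of $f$, and so we may work in $\Lz$. Since $\|\cdot\|_G$ is continuous there, the sum rule for subdifferentials shows that $u$ is a minimizer if and only if there is $w\in\partial\TV(u)\cap\lambda\,\partial\|\cdot\|_G(f-u)$. The two functionals are convex, lower semicontinuous, one-homogeneous, and polar to each other, so this inclusion is \eqref{opt}.

The two inequalities in \eqref{opt} give $\TV(u')+\lambda\|f-u'\|_G\ge\int wf$ for every $u'$. Equality holds exactly when $u'$ satisfies the two identities in \eqref{opt}. The last claim follows from $\int w(f-u)\le\TV(w)\|f-u\|_G$.
\end{proof}

\begin{lemma}\label{soft-facts}
\begin{itemize}
\item[(a)] Either \eqref{Cm} has a unique minimizer, or there is $\lambda>0$ such that all its minimizers minimize \eqref{M} and satisfy $\|f-u\|_G=\mu$.
\item[(b)] For all but countably many $\lambda$, the minimizers of \eqref{M} have a common value of $\|f-u\|_G$.
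\item[(c)] Let $(f_n,\lambda_n)\to(f,\lambda)$ in $L^2(\Omega)\times(0,\infty)$, and let $u_n$ be corresponding minimizers of \eqref{M}. Then a subsequence converges, in $L^1$ on bounded sets, to a minimizer with data $(f,\lambda)$.
\item[(d)] The pairs $(f,\lambda)$ for which \eqref{M} has a unique minimizer form a $G_\delta$ set. So do the images $f$ for which this holds for all $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The minimum value $V(\mu)$ in \eqref{Cm} is finite, convex, and nonincreasing on $(0,\infty)$, and it vanishes for large $\mu$. If $V(\mu)=0$, the minimizer is the unique constant $u$ with $f-u\in\Lz$. Otherwise, $V$ has a subgradient $-\lambda<0$ at $\mu$. Then $\TV(u)+\lambda\|f-u\|_G\ge V(\mu)+\lambda\mu$ for all $u$, and (a) follows.

(b) Let $u$ and $u'$ be minimizers for $\lambda<\lambda'$. Adding the two minimality inequalities gives $\|f-u'\|_G\le\|f-u\|_G$. So the intervals of values of $\|f-u\|_G$ that correspond to different $\lambda$ have disjoint interiors.

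(c) Compare $u_n$ with a minimizer for $(f,\lambda)$, to which we add the mean of $f_n-f$ if $\Omega$ is bounded. This shows that the upper limit of the energies is at most the minimum for $(f,\lambda)$. By \eqref{poinc} and compactness in $BV$, a subsequence converges weakly in $L^2$ and strongly in $L^1$ on bounded sets. Both terms of the energy are weakly lower semicontinuous, so the limit is a minimizer.

(d) Let $O_k$ be the set of pairs for which any two minimizers are at distance less than $1/k$ in $L^1(\Omega\cap B(0,k))$. By (c), $O_k$ is open. Hence, so is the set of $f$ with $\{f\}\times[1/k,k]\subset O_k$. Intersect over $k$.
\end{proof}

\subsection{Extremal Sets}

For $q\in\Lz$ with $\|q\|_G\le1$, we define
\[
\C(q):=\Big\{h\in L^2(\Omega):\ \TV(h)=\int qh\Big\}.
\]
A set $E$ is \emph{$q$-extremal} if $\chi_E\in\C(q)$, and it is \emph{nontrivial} if $P(E)>0$. An extremal set minimizes $F\mapsto P(F)-\int_Fq$ among sets of finite area. The next lemma is essentially known (see \cite{CDPP,KOX}), and we include a short proof.

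\begin{lemma}\label{ext}
Let $q\in\Lz$ satisfy $\|q\|_G\le1$.
\begin{itemize}
\item[(a)] $\C(q)$ is a closed convex cone. If $h_1+h_2\in\C(q)$ and $\TV(h_1+h_2)=\TV(h_1)+\TV(h_2)$, then $h_1,h_2\in\C(q)$. The intersection of two $q$-extremal sets is $q$-extremal.
\item[(b)] The areas and perimeters of nontrivial $q$-extremal sets lie between two positive constants. These constants are uniform for $q$ in a compact subset of $\Lz$.
\item[(c)] Every $h\in\C(q)$ is bounded. The set $\{h>s\}$ is $q$-extremal for all $s\ge0$, and for all $s\in\R$ if $\Omega$ is bounded.
\item[(d)] If $\|q\|_G=1$, and either $\Omega$ is bounded or $q\ge0$, then a nontrivial $q$-extremal set exists.
\item[(e)] Let $q_n\to q$ in $\Lz$, with $\|q_n\|_G\le1$, and let $E_n$ be nontrivial $q_n$-extremal sets. Then a subsequence converges, in $L^1$ on bounded sets, to a nontrivial $q$-extremal set $E$. If $K\subset\overline\Omega$ is compact and at positive distance from the support of $D\chi_E$, then, along this subsequence, $\chi_{E_n}=\chi_E$ a.e.\ in $K$ for large $n$.
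\end{itemize}
\end{lemma}

\begin{proof}
(a) The functional $\TV(h)-\int qh$ is nonnegative, convex, positively one-homogeneous, and lower semicontinuous, and $\C(q)$ is its zero set. For the last claim, use $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$.

(b) Let $E'$ be the one of $E$ and $\Omega\setminus E$ with smaller area. By \eqref{poinc},
\[
|E'|^{1/2}\le C_\Omega P(E)=C_\Omega\Big|\int_{E'}q\Big|\le C_\Omega\|q\|_{L^2(E')}|E'|^{1/2}.
\]
So $\|q\|_{L^2(E')}\ge1/C_\Omega$. By equi-integrability, $|E'|$ is bounded below, and then so is $P(E)$. Next, choose $R$ with $C_\Omega\|q\|_{L^2(\Omega\setminus B(0,R))}\le1/2$. Then $P(E)\le\|q\|_{L^1(\Omega\cap B(0,R))}+P(E)/2$. This and \eqref{poinc} give the upper bounds.

(c) By the coarea formula, $\{h>s\}$ is extremal for almost every $s$ in the stated range. The other values are reached by monotone limits, using (b) when $\Omega=\R^2$ and $s=0$. Since $|\{h>s\}|\to0$ as $s\to\infty$, (b) shows that $h$ is bounded above. The same argument applies to $-h\in\C(-q)$.

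(d) By \eqref{poinc} and weak compactness, the supremum in \eqref{Gnorm} is attained. So there is $h\in\C(q)$ with $\TV(h)=1$. If $q\ge0$ and $\Omega=\R^2$, then $h\ge0$, because $\min\{h,0\}\in\C(q)$ by (a). In both cases, (c) gives the required set.

(e) By (b), a subsequence of $\chi_{E_n}$ converges to some $\chi_E$, weakly in $L^2$ and strongly in $L^1$ on bounded sets. Then $P(E)\le\lim P(E_n)=\int_Eq\le P(E)$, so $E$ is extremal and nontrivial.

Let $x\in K$, and write $B_\rho:=B(x,\rho)\cap\Omega$. Suppose that $|E\cap B_r|=0$ for small $r$, and set $m(\rho):=|E_n\cap B_\rho|$. Comparing $E_n$ with $E_n\setminus B_\rho$, we get, for a.e.\ $\rho<r$,
\[
C_\Omega^{-1}m(\rho)^{1/2}\le P(E_n\cap B_\rho)\le2m'(\rho)+\|q_n\|_{L^2(B_r)}\,m(\rho)^{1/2}.
\]
If $r$ is small, independently of $n$, this gives $m'\ge c\sqrt m$. So either $m(r/2)=0$ or $m(r)\ge c'r^2$, and the second alternative fails for large $n$. If instead $|B_r\setminus E|=0$, we argue in the same way with $|B_\rho\setminus E_n|$ and $E_n\cup B_\rho$. A finite covering of $K$ concludes the proof.
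\end{proof}

We recall the planar regularity theorem for almost minimizers of the perimeter \cite[Thms.~21.8, 21.11, 28.1]{Ma}. Suppose that $P(E)\le P(F)+\Lambda|E\triangle F|$ whenever $E\triangle F\subset\subset\Omega$. Then $E$ has an open representative that is locally the subgraph of a $C^1$ function near each point of $\partial E\cap\Omega$. Moreover, $\Hu(\partial E\cap B(x,r))\ge cr$ if $x\in\partial E$, $r\le r_0(\Lambda)$, and $B(x,r)\subset\subset\Omega$.

We always use this representative. The curvature $\kappa_E$ is taken nonnegative for convex sets. We denote by $w^{\rm in}$ and $w^{\rm out}$ the traces of $w$ on $\partial E\cap\Omega$ from inside and from outside $E$.

\begin{lemma}\label{reg}
Let $w\in\Lz\cap L^\infty(\Omega)$ satisfy $\TV(w)<\infty$ and $\|w\|_G\le1$, and let $E$ be $w$-extremal. Then $\partial E\cap\Omega$ is locally of class $C^{1,1}$, the set $E$ is bounded, and
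\begin{equation}\label{curv}
w^{\rm out}\le\kappa_E\le w^{\rm in}\qquad\Hu\text{-a.e.\ on }\partial E\cap\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The theorem above applies with $\Lambda=\|w\|_{L^\infty}$. Since $P(E)$ and $|E|$ are finite, the density estimate shows that $E$ is bounded. In local coordinates, $E=\{y_2<\psi(y_1)\}$. Replace $\psi$ by $\psi+t\eta$, where $\eta\ge0$ is a test function, and let $t\to0^\pm$. We obtain
\[
\int w^{\rm out}\eta\dd y_1\le\int\frac{\psi'\eta'}{\sqrt{1+\psi'^2}}\dd y_1\le\int w^{\rm in}\eta\dd y_1.
\]
So the distribution $\kappa_E=-(\psi'/\sqrt{1+\psi'^2})'$ is a bounded function, and it satisfies \eqref{curv}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

Subsections~\ref{S31} and \ref{S32} apply both to the plane and to bounded convex domains. The proof of the theorem is completed in Subsection~\ref{S33}.

\subsection{Inner Variations}\label{S31}

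Let $\TV(h)<\infty$, and let $\tau$ be a unit vector field orthogonal to $\mathrm dDh/\mathrm d|Dh|$. For $X\in C^\infty_c(\Omega;\R^2)$, we set
\[
\delta_h(X):=\int\tau\cdot(\nabla X)\tau\dd|Dh|.
\]

\begin{lemma}\label{inner}
Let $h\in L^\infty(\Omega)$ satisfy $\TV(h)<\infty$. Let $e$ be a unit vector, let $0\le\eta\in C_c^\infty(\Omega)$, let $\Phi_t$ be the flow of $\eta e$, and set $h_t:=h\circ\Phi_t$. Then:
\begin{itemize}
\item[(a)] $\TV(h_t)=\TV(h)-t\,\delta_h(\eta e)+O(t^2)$.
\item[(b)] If $b\in BV_{\rm loc}(\Omega)$ is bounded, then $\displaystyle\lim_{t\to0^\pm}\frac1t\int b\,(h_t-h)=\int\eta\,b_\mp\dd D_eh$.
\item[(c)] If $f=b+g$, with $b\in BV_{\rm loc}(\Omega)$ and $g$ soft, then
\[
\lim_{t\to0^+}\frac1t\int f\,(h_t+h_{-t}-2h)=\int\eta\dd\sigma,
\]
where $\sigma:=(b_--b_+)D_eh$ is a Radon measure concentrated on $J_b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By a change of variables, $\TV(h_t)=\int|(\nabla\Phi_{-t})\tau|\dd|Dh|$. Expand in $t$.

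(b) The flow preserves the lines parallel to $e$. On almost every such line, Fubini's theorem gives
\[
\frac1t\int b\,(h_t-h)\dd s=\int\Big(\frac1t\int_{\Phi_{-t}(s)}^sb\Big)\dd Dh(s)\longrightarrow\int\eta\,b_\mp\dd Dh\qquad\text{as }t\to0^\pm.
\]
The left-hand side also equals $t^{-1}\int h\,\big((b\circ\Phi_{-t})\Phi_{-t}'-b\big)\dd s$. So it is bounded by $C\|h\|_{L^\infty}$ times the $BV$-norm of $b$ on the slice of a fixed neighborhood of the support of $\eta$. We integrate over the lines and use dominated convergence.

(c) The last bound does not require $b$ to be bounded. So the same argument proves (c) when $g=0$, and $|\sigma|\le2\|h\|_{L^\infty}|Db|$.

It remains to show that a function $g$ satisfying \eqref{soft} contributes nothing. Let $K$ be the support of $\eta$, which is invariant under the flow. Let $\omega(t):=\sup_{|y|\le t}\|g(\cdot+y)-g\|_{L^p(K)}$. The mollification $g^t$ of $g$ at scale $t$ satisfies
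\[
\|g-g^t\|_{L^p(K)}+t\|\nabla g^t\|_{L^p(K)}\le C\omega(t).
\]
Hence, $\|g\circ\Phi_t-g\|_{L^p(K)}\le C\omega(t)$. Also, $\|h_t-h\|_{L^1}\le Ct$, and $h$ is bounded, so $\|h_t-h\|_{L^{p'}}\le Ct^{1/p'}$. Changing variables in the term $g\,(h_{-t}-h)$, we get
\[
\Big|\int g\,(h_t+h_{-t}-2h)\Big|=\Big|\int\big(g-(g\circ\Phi_t)\det\nabla\Phi_t\big)(h_t-h)\Big|\le C\big(\omega(t)+t\big)\,t^{1/p'}.
\]
This is $o(t)$, because $\omega(t)=o(t^{1/p})$ and $p>1$.
\end{proof}

\begin{proposition}\label{compare}
Let $f=b+g\in L^2(\Omega)$, with $b\in BV_{\rm loc}(\Omega)$ and $g$ soft. Let $u_1\ne u_2$ be minimizers of \eqref{M}, and let $w$ be as in Lemma~\ref{dual}. Set $\ffi:=u_1-u_2$ and $\mu_i:=\|f-u_i\|_G$. Then $u_1$, $u_2$, and $w$ are bounded, and:
\begin{itemize}
\item[(a)] $\ffi$ has an approximate limit at $|Dw|$-a.e.\ point of $\Omega\setminus J_b$.
\item[(b)] If $\mu_1=\mu_2$, then $\tilde\ffi=0$ $|Dw|$-a.e.\ in $\Omega\setminus J_b$.
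\item[(c)] If $\Hu(J_b)=0$, then
\begin{equation}\label{key}
(\mu_1-\mu_2)\,\delta_w(X)=\int\tilde\ffi\,X\cdot\mathrm dDw\qquad\text{for all }X\in C_c^\infty(\Omega;\R^2).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
At least one $\mu_i$ is positive, and for this index $w\in\C((f-u_i)/\mu_i)$. Also, $u_1,u_2\in\C(w)$. So the three functions are bounded by Lemma~\ref{ext}(c).

Let $\eta$, $e$, and $w_t$ be as in Lemma~\ref{inner}, and let $i,j\in\{1,2\}$. By \eqref{Gnorm} and Lemma~\ref{dual},
\begin{align*}
\int(f-u_i)(w_t-w)&\le\mu_i\big(\TV(w_t)-\TV(w)\big),\\
\int(f-u_j)(w_{-t}-w)&\le\mu_j\big(\TV(w_{-t})-\TV(w)\big).
\end{align*}
We add these inequalities, divide by $t$, and let $t\to0^+$. Lemma~\ref{inner} gives
\begin{equation}\label{ij}
\int\eta\dd\sigma+\int\eta\,\big((u_j)_+-(u_i)_-\big)\dd D_ew\le(\mu_j-\mu_i)\,\delta_w(\eta e),
\end{equation}
where $\sigma$ is concentrated on $J_b$ and does not depend on $\eta$.

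(a) For $i=j$, \eqref{ij} says that the measure $((u_i)_+-(u_i)_-)D_ew$ is nonpositive on $\Omega\setminus J_b$. Orient $J_{u_i}$ and $J_w$ by the same normal $\nu$ at $\Hu$-a.e.\ point of their intersection. Then this measure equals
\begin{equation}\label{prod}
(u_i^+-u_i^-)(w^+-w^-)\,|\nu\cdot e|\ \Hu\lfloor(J_{u_i}\cap J_w).
\end{equation}
On the other hand, $u_i\in\C(w)$, so Lemma~\ref{inner}(a) gives $\int w\,((u_i)_t+(u_i)_{-t}-2u_i)\le O(t^2)$. By Lemma~\ref{inner}(b), the measure $(w_+-w_-)D_eu_i$ is nonnegative. This measure is also equal to \eqref{prod}. Taking $e=e_1$ and $e=e_2$, we conclude that $\Hu((J_{u_i}\cap J_w)\setminus J_b)=0$. Hence, $|Dw|(S_{u_i}\setminus J_b)=0$ for $i=1,2$.

(b) The right-hand side of \eqref{ij} vanishes. Taking $(i,j)=(1,2)$ and $(i,j)=(2,1)$, we find that both $\mp\tilde\ffi\,D_ew$ are nonpositive on $\Omega\setminus J_b$, for every $e$.

(c) Now $\sigma=0$. The same two choices of $(i,j)$ give \eqref{key} for $X=\eta e$, and these fields span $C_c^\infty(\Omega;\R^2)$.
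\end{proof}

\subsection{Rigidity of Level Lines}\label{S32}

In this subsection, $w$ is as in Lemma~\ref{reg}, and $u_1,u_2\in\C(w)$ satisfy
\begin{equation}\label{H}
u_1-u_2\text{ has approximate limit $0$ at $|Dw|$-a.e.\ point of }\Omega.
\end{equation}
We fix $s>t$, with $t>0$ if $\Omega=\R^2$. By Lemma~\ref{ext}, the sets
\begin{equation}\label{EF}
E:=\{u_1>s\},\qquad F:=E\cap\{u_2>t\}
\end{equation}
are $w$-extremal. The open set $D:=E\setminus\overline F$ coincides a.e.\ with $\{u_1>s,\ u_2\le t\}$.

\begin{lemma}\label{arcs}
Let $U$ be a connected component of $D$. Then $w$ is equal to a constant $c$ in $U$. The set $\partial U\cap\Omega$ is a union of components of $\partial E\cap\Omega$ that do not meet $\partial F$, and of components of $\partial F\cap\Omega$ that do not meet $\partial E$. On the former $\kappa_E=c$, and on the latter $\kappa_F=c$.
\end{lemma}

\begin{proof}
Let $N:=\Omega\cap(\partial E\,\triangle\,\partial F)$. The set $D$ has density at least $1/2$ at every point of $D\cup N$, and $u_1-u_2\ge s-t$ a.e.\ in $D$. By \eqref{H}, $|Dw|(D\cup N)=0$. So $w$ is constant on each component of $D$. Moreover, $\Hu$-a.e.\ on $N$, both traces of $w$ equal the constant of the adjacent component. By \eqref{curv}, so does the curvature.

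We claim that $E=F$ near every $x\in\partial E\cap\partial F\cap\Omega$. Since $F\subset E$, near $x$ the two sets are subgraphs of $C^{1,1}$ functions $\psi_F\le\psi_E$ over an interval $I$. Suppose that $\{\psi_F<\psi_E\}$ has a component $I'$. As the graphs touch at $x$, one endpoint of $I'$ lies in $I$. At that endpoint, $\psi_E=\psi_F$ and $\psi_E'=\psi_F'$. The region between the graphs over $I'$ is a connected subset of $D$. So both functions solve $-(\psi'/\sqrt{1+\psi'^2})'=c'$ in $I'$, with the same constant $c'$. They then coincide in $I'$, a contradiction. This proves the claim.

It follows that $\partial E\cap\partial F\cap\Omega$ is both open and closed in $\partial E\cap\Omega$ and in $\partial F\cap\Omega$, and that it does not meet $\partial U$. Along each of the other components, the adjacent component of $D$ is locally constant, and hence constant.
\end{proof}

Let $\alpha$ be one of the curves that form $\partial U\cap\Omega$. It is a circle, an open circular arc, or an open segment. Let $n$ be its unit normal pointing into $U$. For small $r>0$, set
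\[
\alpha_r:=\{x+rn(x):x\in\alpha\}\cap\Omega,\qquad T_r:=\bigcup_{0<\rho<r}\alpha_\rho.
\]

\begin{lemma}\label{unstable}
Suppose that $T_r\subset U$ and $\partial T_r\cap\Omega\subset\alpha\cup\alpha_r$ for all small $r$. Then $\alpha$ is a segment, and $\Hu(\alpha_r)=\Hu(\alpha)$ for all small $r$. In particular, $\alpha$ is never a full circle.
\end{lemma}

\begin{proof}
Let $L(r):=\Hu(\alpha_r)$ and $L_0:=\Hu(\alpha)$. If $\alpha\subset\partial F$, set $k:=c$ and compare $F$ with $F\cup T_r$. If $\alpha\subset\partial E$, set $k:=-c$ and compare $E$ with $E\setminus T_r$. Since $w=c$ in $T_r$, extremality gives, in both cases,
\[
L(r)-L_0\ge k|T_r|=k\int_0^rL(\rho)\dd\rho.
\]
The whole parallel curve has length $L_0(1+kr)$, so $m(r):=L_0(1+kr)-L(r)$ is nonnegative. The last inequality becomes
\[
m(r)+\tfrac12L_0k^2r^2\le k\int_0^rm(\rho)\dd\rho.
\]
Gronwall's lemma gives $m=0$, and then $k=0$. Finally, a full circle $\alpha$ is compact in $\Omega$, so it would satisfy the hypotheses of the lemma.
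\end{proof}

\begin{proposition}\label{rigid}
If $\Omega=\R^2$ and \eqref{H} holds, then $u_1=u_2$.
\end{proposition}

\begin{proof}
Suppose, for instance, that $u_1>u_2$ on a set of positive area. Then there are nonzero numbers $s,t$ of the same sign such that $u_1>s>t>u_2$ on a set of positive area. Replacing $(u_1,u_2,w,s,t)$ by $(-u_2,-u_1,-w,-t,-s)$ if necessary, we may assume that $t>0$. Then $D$ is nonempty and bounded. The components of $\partial E$ and $\partial F$ are compact. By Lemma~\ref{arcs}, a component of $D$ is bounded by full circles, which contradicts Lemma~\ref{unstable}.
\end{proof}

\subsection{The $G$-Norm of the Texture}\label{S33}

\begin{proposition}\label{samemu}
Let $\Omega=\R^2$, and let $f$ be edge-free. Then all minimizers of \eqref{M} have the same value of $\|f-u\|_G$.
\end{proposition}

\begin{proof}
We use the notation of Proposition~\ref{compare}, and we suppose that $\mu_1\ne\mu_2$. The four sets $\{u_i>0\}$ and $\{u_i<0\}$, $i=1,2$, are extremal for $w$ or for $-w$. By Lemma~\ref{reg}, they are bounded and of class $C^{1,1}$. They are not all empty, since $u_1\neq u_2$. Let $Z$ be the union of their closures, and let $K$ be the convex hull of $Z$. Note that $\ffi=0$ a.e.\ outside $K$.

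The set $Z$ is a union of closed discs of some fixed radius $\eps_0>0$. So $K=K_0+\overline{B(0,\eps_0)}$ for a compact convex set $K_0$. In particular, $\partial K$ is a $C^{1,1}$ curve, and its curvature $\kappa\ge0$ satisfies
\begin{equation}\label{2pi}
\int_{\partial K}\kappa\dd\Hu=2\pi.
\end{equation}

\step1 We show that $w=0$ a.e.\ outside $K$.

Let $\{x\cdot e\ge a\}$ be a half-plane disjoint from $K$. Let $\psi$ be smooth and bounded, with bounded derivative, such that $\psi=0$ on $(-\infty,a]$ and $\psi'>0$ on $(a,\infty)$. Let $\zeta$ be a cut-off function equal to $1$ near the origin. For $X(x):=\zeta(x/R)\,\psi(x\cdot e)\,e$, the right-hand side of \eqref{key} vanishes. Letting $R\to\infty$, we get
\[
\int\psi'(x\cdot e)\,(\tau\cdot e)^2\dd|Dw|=0.
\]
So $Dw$ is parallel to $e$ in $\{x\cdot e>a\}$, and there $w$ depends only on $x\cdot e$. Since $w\in L^2(\R^2)$, it vanishes in this half-plane.

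\step2 We show that $|Dw|\ge\kappa\,\Hu\lfloor\partial K$.

By Step~1, $|Dw|\lfloor\partial K=|w^{\rm in}|\,\Hu\lfloor\partial K$. A point of $\partial K\setminus Z$ is not an extreme point of $K$. It lies inside a segment of $\partial K$, where $\kappa=0$.

A point of $\partial K\cap Z$ lies on the boundary of one of the four sets, say $A$. Since $A\subset K$ and both boundaries are $C^{1,1}$, they have the same outer normal and the same curvature at $\Hu$-a.e.\ common point. The inner traces of $w$ also agree there. By \eqref{curv}, applied to $w$ or to $-w$, we get $\kappa=\kappa_A\le|w^{\rm in}|$.

\step3 We reach a contradiction.

For $0<\eps<\eps_0$, let $\pi_\eps$ be the projection onto $K_\eps:=K_0+\overline{B(0,\eps_0-\eps)}$, and set
\[
X_\eps(x):=\frac{x-\pi_\eps(x)}\eps.
\]
This Lipschitz field is the gradient of the convex function $\operatorname{dist}(\cdot,K_\eps)^2/2\eps$. It vanishes on $K_\eps$, satisfies $|X_\eps|\le1$ on $K$, and equals the outer unit normal on $\partial K$.

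Let $X_{\eps,j}$ be a sequence of mollifications of $X_\eps$. As $Dw$ is supported in $K$, these fields can be used in \eqref{key}. Since $\nabla X_{\eps,j}$ is positive semidefinite, Step~2 gives
\[
\delta_w(X_{\eps,j})\ge\int_{\partial K}\kappa\ \tau\cdot\partial_\tau X_{\eps,j}\dd\Hu.
\]
The fields $X_{\eps,j}$ are equi-Lipschitz and converge uniformly to $X_\eps$. So their tangential derivatives converge weakly-$\star$ in $L^\infty(\partial K)$ to $\partial_\tau X_\eps=\kappa\tau$. Letting $j\to\infty$ in \eqref{key}, we obtain
\[
|\mu_1-\mu_2|\int_{\partial K}\kappa^2\dd\Hu\le\int_{K\setminus K_\eps}|\tilde\ffi|\dd|Dw|.
\]
As $\eps\to0^+$, the right-hand side tends to $\int_{\partial K}|\tilde\ffi|\dd|Dw|$. This integral is zero. Indeed, $\tilde\ffi$ exists $|Dw|$-a.e.\ by Proposition~\ref{compare}(a), and it vanishes wherever it exists on $\partial K$, because $\ffi=0$ outside $K$. So $\kappa=0$ a.e., which contradicts \eqref{2pi}.
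\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $u_1\ne u_2$ minimize \eqref{M}. By Proposition~\ref{samemu}, $\mu_1=\mu_2$. Then Proposition~\ref{compare}(b) gives \eqref{H}, and Proposition~\ref{rigid} gives $u_1=u_2$, a contradiction. Uniqueness for \eqref{Cm} follows from Lemma~\ref{soft-facts}(a). The other statements follow from Lemma~\ref{soft-facts}(c),(d), since continuous images are dense in $L^2(\R^2)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

\begin{proof}[Proof of (a)]
By Lemma~\ref{soft-facts}(a),(b), it is enough to consider two minimizers of \eqref{M} with $\mu_1=\mu_2$. Suppose that they are different and have the same traces on $J_b$. Then their difference has approximate limit $0$ at $\Hu$-a.e.\ point of $J_b$, and so at $|Dw|$-a.e.\ point of $J_b$. Together with Proposition~\ref{compare}(b), this gives \eqref{H}, which contradicts Proposition~\ref{rigid}.
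\end{proof}

The example for (b) uses a semicircle that slides between two parallel edges. The same mechanism produces domains with infinitely many Cheeger sets \cite{LP}.

\begin{proof}[Proof of (b)]
Write $\lambda=4\pi+2L$. For $0\le t\le L$, let $S_t:=([0,t]\times\{0\})+B(0,1)$. On $S_L\setminus S_0$, we use the functions
\[
y:=x_2,\qquad s:=\sqrt{1-y^2},\qquad t:=x_1-s,
\]
so that $x\in\partial S_t$. If $\xi\in W^{1,1}(S_L;\R^2)$ has bounded divergence and $|\xi|\le1$, then
\begin{equation}\label{conv}
\|\chi_{S_L}\Div\xi\|_G\le1.
\end{equation}
Indeed, $|\int_{F\cap S_L}\Div\xi|\le P(F\cap S_L)\le P(F)$ for every set $F$ of finite area and perimeter, since $S_L$ is convex.

\step1 We construct the dual variable.

Let $z:=x$ in $S_0$ and $z:=(s,y)$ in $S_L\setminus S_0$. This field is continuous up to the boundary and belongs to $W^{1,1}(S_L;\R^2)$. It satisfies $|z|\le1$ and equals the outer normal on each $\partial S_t$. Set
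\[
w:=\chi_{S_L}\Div z=\chi_{S_0}+\chi_{S_L}.
\]
Then $\|w\|_G\le1$ by \eqref{conv}, and $\TV(w)=\lambda$. Each $S_t$ is $w$-extremal, because $\int_{S_t}w=2\pi+2t=P(S_t)$.

\step2 We construct the textures.

Fix $\eta\in C_c^\infty((0,L);[0,1])$ with $\eta=1$ on an open interval $I$. For $A\in C_c^\infty(I)$ and $a:=A'$, define on $S_L\setminus S_0$
\[
\zeta_A:=\tfrac12\big(3A(t)s^2+a(t)y^2s,\ -a(t)ys^2\big),\qquad\xi_A:=\big(1-\eta(t)s^2\big)z-\zeta_A,
\]
and set $\xi_A:=z$ in $S_0$. Using $\nabla t=(1,y/s)$, we find
\[
\Div\zeta_A=a(t),\qquad z\cdot\zeta_A=\tfrac32A(t)s^3,\qquad\Div\big(\eta(t)s^2z\big)=\eta(t)(1-3y^2)+\eta'(t)s.
\]
Where $t\in I$, we have $|\xi_A|^2\le1-s^2+C(\|A\|_{C^1}+\|A\|_{C^1}^2)s^2$. Elsewhere, $\zeta_A=0$. So $|\xi_A|\le1$ if $\|A\|_{C^1}$ is small.

Let $v_A:=\chi_{S_L}\Div\xi_A$. Then $v_A=v_0-a(t)\chi_{S_L\setminus S_0}$. Since $\xi_A=z$ on $\partial S_0\cup\partial S_L$, we have $\int wv_A=P(S_0)+P(S_L)=\lambda$. With \eqref{conv}, this gives $\|v_A\|_G=1$.

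\step3 We construct the cartoons.

If $\|A\|_{C^2}$ is small, then
\[
u_A:=\int_0^L\big(1-a'(r)\big)\chi_{S_r}\dd r=u_0+a(t)\chi_{S_L\setminus S_0}
\]
belongs to $\C(w)$. The image $f:=u_A+v_A$ does not depend on $A$. It is bounded and compactly supported, and it has bounded variation because $s,t\in W^{1,1}$. By Lemma~\ref{dual}, every $u_A$ minimizes \eqref{M}. Since $\|v_A\|_G=1$, it also minimizes \eqref{Cm} with $\mu=1$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S5}

In this section, $\Omega$ is bounded and convex.

\subsection{Level Lines That Reach the Boundary}

\begin{lemma}\label{band}
In the setting of Subsection~\ref{S32}, let $\alpha$ be one of the curves that form $\partial U\cap\Omega$. Then $\alpha$ is a segment, and the set $T_r$ is a band for small $r$. Moreover, one of the two components of $\Omega\setminus\alpha$ is $w$-extremal.
\end{lemma}

\begin{proof}
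Let $A\in\{E,F\}$ be the set whose boundary contains $\alpha$. By Lemma~\ref{unstable}, $\alpha$ is not a full circle. So it is an arc or a segment with endpoints on $\partial\Omega$.

\step1 We show that $\alpha$ is orthogonal to every supporting line of $\Omega$ at each endpoint.

Choose coordinates in which the endpoint is $0$ and $\Omega\subset\{x_2>0\}$. Suppose that $\alpha$ is not orthogonal to $\{x_2=0\}$. After a reflection, its initial arc of length $r$ is, for small $r$, the graph of a positive function $\psi$ over an interval $(0,d)$. Moreover, $\psi(d)\le\theta r$ for a constant $\theta<1$. Let $R:=\{0<x_1<d,\ 0<x_2<\psi(x_1)\}\cap\Omega$. For one choice of sign, $\chi_A\pm\chi_R$ has no jump across this arc. Since $\|w\|_G\le1$ and $w$ is bounded,
\[
P(A)-Cr^2\le\int w\,(\chi_A\pm\chi_R)\le\TV(\chi_A\pm\chi_R)\le P(A)-r+\theta r.
\]
This is impossible for small $r$.

\step2 We show that $\partial U\cap\Omega$ consists of finitely many curves, with disjoint closures.

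By Step~1, the endpoints of $\alpha$ are distinct, so $\alpha$ divides $\Omega$ into two components. Let $A_\alpha$ be the one on the side of $A$. The total variation is additive in the splitting $\chi_A=\chi_{A_\alpha}+(\chi_A-\chi_{A_\alpha})$. By Lemma~\ref{ext}(a),(b), $A_\alpha$ is $w$-extremal, and $\Hu(\alpha)$ is bounded below by a constant that depends only on $w$. As $P(E)+P(F)<\infty$, there are finitely many curves.

Suppose that two of them share an endpoint. By Step~1, they leave it in the same direction. They are distinct and have the same curvature $c$, so $c\neq0$ and they bend in opposite directions. The cusp between them lies on the outer side of both curves if $c>0$, and on the inner side of both if $c<0$. Let $R$ be the part of the cusp cut off by the chord that joins the points at arc length $r$. The function $h:=\chi_E+\chi_F$ belongs to $\C(w)$. For one choice of sign,
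\[
\TV(h)-Cr^2\le\int w\,(h\pm\chi_R)\le\TV(h\pm\chi_R)\le\TV(h)-2r+Cr^2,
\]
which is again impossible.

\step3 We apply Lemma~\ref{unstable}.

By convexity, each point $x+\rho n(x)$ of $T_r$ is joined to $x\in\alpha$ by a segment in $\Omega$. If $r$ is small, Step~2 shows that this segment meets $\partial U$ only at $x$. So $T_r\subset U$. By Step~1, the normal segments at the two ends of $\alpha$ lie on supporting lines, and hence outside $\Omega$. So $\partial T_r\cap\Omega\subset\alpha\cup\alpha_r$. By Lemma~\ref{unstable}, $\alpha$ is a segment and $T_r$ is a full rectangle. Its two lateral sides lie in $\overline\Omega$ and on supporting lines, so they lie on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a) and (c)]
By Lemma~\ref{soft-facts}(a),(b), it is enough to consider minimizers $u_1\ne u_2$ of \eqref{M} with $\mu_1=\mu_2$. By Proposition~\ref{compare}(b), they satisfy \eqref{H}. Since $u_1-u_2$ has zero mean, the set $D$ is nonempty for some $s>t$, and it is never equal to $\Omega$. By Lemma~\ref{band}, $\Omega$ has a band. This proves the uniqueness statements in (a). The last statement in (a) follows from these and from Lemma~\ref{soft-facts}(d).

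Now let $\Omega$ be a product of intervals. Consider the curves $\alpha$ obtained from all $s>t$ and from both orderings of $u_1,u_2$. Each is a vertical or horizontal segment that crosses $\Omega$. If both kinds occurred, the intersection of two sets $A_\alpha$ would be an extremal set with a corner in $\Omega$. This is excluded by Lemma~\ref{reg}. Suppose, for instance, that all the segments are vertical. Then every set $\{u_1>s,\ u_2\le t\}$ with $s>t$ is a.e.\ a union of vertical strips. For $r\ge0$, the set $\{u_1-u_2>r\}$ is the union of these sets over rational $s,t$ with $s-t>r$. The same holds with $u_1$ and $u_2$ exchanged. So $u_1-u_2$ depends only on $x_1$.
\end{proof}

\subsection{Stable Non-Uniqueness in a Band}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Problem \eqref{M} is invariant under similarities. So we may assume that $(-4a,4a)\times(0,1)$ is a band whose horizontal sides lie on $\partial\Omega$. By convexity, this band equals $\Omega\cap\{|x_1|<4a\}$. Set
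\[
R_1:=(-3a,-2a)\times(0,1),\qquad R_2:=(2a,3a)\times(0,1),\qquad w_*:=(\chi_{R_1}-\chi_{R_2})/a.
\]

\step1 We show that there is $\eps>0$ such that
\begin{equation}\label{robust}
w\in\Lz,\quad\|w-w_*\|_{L^2}<\eps,\quad\int\max\{w,0\}\le1\qquad\Longrightarrow\qquad\|w\|_G\le1.
\end{equation}

Write $w_*=Z'(x_1)$, where $Z$ is supported in $[-3a,3a]$, $0\le Z\le1$, and $\{Z=1\}=[-2a,2a]$. Then $\int w_*h=-\int Z\dd D_{e_1}h$ for $h\in BV(\Omega)$. Hence, $\|w_*\|_G=1$, and the nontrivial $w_*$-extremal sets are the sets $\Omega\cap\{x_1<r\}$ with $|r|\le2a$.

If \eqref{robust} fails for every $\eps$, there are $w_n\to w_*$ with $\int\max\{w_n,0\}\le1$ and $m_n:=\|w_n\|_G>1$. Let $E_n$ be a nontrivial $(w_n/m_n)$-extremal set. Then $P(E_n)\le1/m_n<1$. By Lemma~\ref{ext}(e), some $E_n$ contains $\Omega\cap\{x_1<-3a\}$ and is disjoint from $\Omega\cap\{x_1>3a\}$. Slicing the band horizontally gives $P(E_n)\ge1$, a contradiction.

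\step2 We construct the reference data.

Choose smooth, convex, open sets $A_i\subset\subset R_i$, each with a segment in its boundary, such that
\[
w_0:=\frac{\chi_{A_1}}{|A_1|}-\frac{\chi_{A_2}}{|A_2|}\quad\text{satisfies}\quad\|w_0-w_*\|_{L^2}<\eps.
\]
Let $\xi\in C_c^\infty(\Omega;\R^2)$ be the outer unit normal on $\partial A_1$ and the inner unit normal on $\partial A_2$, with $|\xi|<1$ elsewhere. Set $v_0:=\Div\xi$. Then $\|v_0\|_G=1$, and the only nontrivial $v_0$-extremal sets are $A_1$ and $\Omega\setminus A_2$.

By Lemma~\ref{ext}(e), for each $\delta>0$ the following holds whenever $v\in\Lz$ is close enough to $v_0$. Every nontrivial $(v/\|v\|_G)$-extremal set $E$ satisfies, up to null sets,
\begin{equation}\label{types}
\text{either}\quad E\subset R_1\text{ and }|E\triangle A_1|<\delta,\qquad\text{or}\quad\Omega\setminus E\subset R_2\text{ and }|(\Omega\setminus E)\triangle A_2|<\delta.
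\end{equation}

Let $\theta=\theta(x_1)$ be smooth, with $\theta=1$ for $x_1\le-a$, $\theta=0$ for $x_1\ge a$, and $\theta'<0$ in $(-a,a)$. Set
\[
f_0:=\theta+v_0,\qquad\lambda_0:=\TV(w_0)=\int w_0v_0.
\]
We will prove the conclusion in a neighborhood of $(f_0,\lambda_0)$. It suffices to prove it for large $n$ along an arbitrary sequence $(f_n,\lambda_n)\to(f_0,\lambda_0)$.

\step3 We solve a problem with two parameters.

Let $p_1,p_2$ be smooth functions of $x_1$, with zero mean on $\Omega$, such that $(p_1,p_2)=(1,0)$ for $x_1\le-a/2$ and $(p_1,p_2)=(0,1)$ for $x_1\ge a/2$. Let $\Delta\subset\R^2$ be a small closed disc centered at $0$. For $\gamma\in\Delta$ and $n\ge0$, set
\[
u_{n,\gamma}:=\theta+\gamma_1p_1+\gamma_2p_2+\frac1{|\Omega|}\int(f_n-f_0).
\]
This is a nonincreasing function of $x_1$, with negative derivative on $[-a/2,a/2]$. Its energy is
\[
\mathcal E_n(\gamma)=1+\gamma_1-\gamma_2+\lambda_n\|f_n-u_{n,\gamma}\|_G.
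\]
We claim that $0$ is the only minimizer of $\mathcal E_0$ in $\Delta$. With $v:=f_0-u_{0,\gamma}$, we have
\[
\mathcal E_0(\gamma)\ge\int w_0u_{0,\gamma}+\int w_0v=1+\lambda_0=\mathcal E_0(0).
\]
If equality holds, then $w_0\in\C(v/\|v\|_G)$. So $A_1$ and $\Omega\setminus A_2$ are extremal for the smooth function $v/\|v\|_G$. By \eqref{curv}, $v=v_0-\gamma_i$ vanishes on the segment in $\partial A_i$. This also applies to $\gamma=0$, so $v_0$ vanishes there. Hence, $\gamma=0$, which proves the claim.

Since $\mathcal E_n\to\mathcal E_0$ uniformly on $\Delta$, minimizers $\gamma^n$ of $\mathcal E_n$ tend to $0$. Let $u_n:=u_{n,\gamma^n}$ and $v_n:=f_n-u_n$, so that $v_n\to v_0$ in $\Lz$. For large $n$, the point $\gamma^n$ is interior to $\Delta$. The chain rule for subdifferentials then gives $w_n\in\Lz$ such that
\begin{equation}\label{mult}
\TV(w_n)\le\lambda_n,\qquad\int w_nv_n=\lambda_n\|v_n\|_G,\qquad\int w_np_1=1,\qquad\int w_np_2=-1.
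\end{equation}

\step4 We show that $\|w_n\|_G\le1$ for large $n$.

By \eqref{mult}, $w_n\in\C(v_n/\|v_n\|_G)$. So its nontrivial level sets satisfy \eqref{types} with $\delta=\delta_n\to0$. Therefore, $w_n=c_n+g_{n,1}-g_{n,2}$, where $c_n$ is a constant and $g_{n,i}$ is an integral of characteristic functions of subsets of $R_i$. Each of these subsets differs from $A_i$ by area less than $\delta_n$, and the integral is over an interval of levels of some length $\ell_{n,i}$.

The last two identities in \eqref{mult} give $\int g_{n,1}=\int g_{n,2}=1$. Since $w_n$ has zero mean, $c_n=0$. Moreover,
\[
\ell_{n,i}\to\frac1{|A_i|},\qquad\|g_{n,i}-\ell_{n,i}\chi_{A_i}\|_{L^2}\le\ell_{n,i}\,\delta_n^{1/2}.
\]
So $w_n\to w_0$ in $L^2$, and \eqref{robust} applies for large $n$.

\step5 We exhibit the minimizers.

Fix a large $n$. Let $\psi\in C_c^\infty(-a/2,a/2)$ have zero integral and small $C^1$-norm, and regard it as a function of $x_1$. Then $u_n+\psi$ is nonincreasing in $x_1$, and
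\[
\TV(u_n+\psi)=1+\gamma^n_1-\gamma^n_2=\int w_n(u_n+\psi).
\]
By Lemma~\ref{ext}(d), the $G$-norm of $v_n-\psi$ is attained on a set $E$, which satisfies \eqref{types}. For such a set, $\int_E\psi=0$. So $\|v_n-\psi\|_G\le\|v_n\|_G$. Equality holds, because $\int w_n(v_n-\psi)=\lambda_n\|v_n\|_G$ and $\TV(w_n)\le\lambda_n$. By Lemma~\ref{dual}, all the functions $u_n+\psi$ minimize \eqref{M} with data $(f_n,\lambda_n)$.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S6}

We construct a piecewise constant dual variable whose jump curves cross $\partial E$ transversally. At each crossing point, their curvature jumps by $\sqrt2$. This allows the texture to have a jump that cancels the jump of the cartoon.

For $t\ge0$, let $E_t:=[-t,t]^2+B(0,1)$, and set $E:=E_3$. For $|x|\ge1$, let $t(x)$ be defined by $x\in\partial E_{t(x)}$, and let $z(x)$ be the outer unit normal to $E_{t(x)}$ at $x$. For $|x|<1$, set $t(x):=0$ and $z(x):=x$. The field $z$ is Lipschitz and satisfies $|z|\le1$.

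As $t$ varies, the corner arcs of $\partial E_t$ sweep out four diagonal half-strips of half-width $r:=1/\sqrt2$. Let $\Sigma$ be their union. In the half-strip of the first quadrant, $z=x-(t,t)$ and $\nabla t=z/(z_1+z_2)$. Outside $\overline\Sigma\cup\overline{B(0,1)}$, the field $z=\nabla t$ is locally constant. Hence,
\begin{equation}\label{zprop}
\Div z=\chi_\Sigma\quad\text{and}\quad z\cdot\nabla t\ge1/\sqrt2\qquad\text{a.e.\ in }\{|x|>1\}.
\end{equation}

In each half-strip, we choose a bounded domain that coincides with the half-strip in $\{7/4\le t\le3\}$. At its inner end, it is closed off smoothly within $\{3/2<t<7/4\}$. At its outer end, it is closed off by the semicircle whose diameter is the chord of the corner arc of $E$. Let $A$ be the union of these four domains. The boundary $\partial A$ meets $\partial E$ at eight points, and it is smooth elsewhere.

\begin{proof}[Proof of Theorem~\ref{T4}]
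\step1 We find finitely many numbers $c_k>0$ and discs $B_k$, with disjoint closures contained in $E_2\setminus\partial A$, such that
\begin{equation}\label{wfalse}
w:=\chi_A+\sum_kc_k\chi_{B_k}\quad\text{satisfies}\quad\|w\|_G\le1\quad\text{and}\quad\int_Ew=P(E).
\end{equation}

Let $m:=\min\{1,\max\{t-1,0\}\}$ and $w_\infty:=\chi_E\Div(mz)+\chi_{A\setminus E}$. By \eqref{zprop},
\[
\chi_A\le w_\infty\le\Div(mz),\qquad w_\infty=\chi_A\text{ outside }E_2,\qquad\int_Ew_\infty=P(E).
\]
For any set $F$ of finite area and perimeter, $0\le\int_Fw_\infty\le-\int mz\cdot\mathrm dD\chi_F\le P(F)$. So $\|w_\infty\|_G=1$. Moreover, every $w_\infty$-extremal set $F$ satisfies $D\chi_F=-z|D\chi_F|$ and $|D\chi_F|(E_2)=0$. Since $x\cdot z\ge0$, the function $\chi_F$ is nonincreasing along rays from the origin. So $F\supset E_2$ if $F$ is nontrivial.

By Vitali's covering theorem, there are functions $w_n$ of the form in \eqref{wfalse} that converge to $w_\infty$ in $L^2$. After multiplying the coefficients by a factor that tends to $1$, we may assume that $\int_Ew_n=P(E)=\int_E\Div z$. We have $w_n\le\Div z$ outside $E$ and $w_n\ge\Div z$ in $E\setminus E_{7/4}$. Hence, if $F\supset E_{7/4}$, then
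\[
\int_F(w_n-\Div z)\le-\int_{E\setminus F}(w_n-\Div z)\le0,\qquad\text{and so}\qquad\int_Fw_n\le P(F).
\]
By Lemma~\ref{ext}(d),(e), for some $n$ the $G$-norm of $w_n$ is attained on a set $F\supset E_{7/4}$. We take $w:=w_n$.

\step2 Let $\Gamma:=\partial A\cup\bigcup_k\partial B_k$, and let $\nu$ be the outer unit normal to these curves. We find a compactly supported Lipschitz field $\xi$ such that
\begin{equation}\label{xi}
|\xi|\le1,\qquad\xi=\nu\text{ on }\Gamma,\qquad\Div\xi+\sqrt2\,\chi_E\text{ is Lipschitz}.
\end{equation}

These conditions are preserved when Lipschitz fields are glued by a smooth partition of unity. So it suffices to construct $\xi$ near each point. Away from $\Gamma\cup\partial E$, take $\xi=0$. Near a point of $\Gamma\setminus\partial E$, take the gradient of the signed distance to the curve. Near a point of $\partial E\setminus\Gamma$, write $E=\{y_2<\psi(y_1)\}$ and take $\xi=\sqrt2\max\{y_2-\psi(y_1),0\}\,e_2$.

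It remains to treat a crossing point. Choose orthonormal coordinates with origin at the midpoint of the chord and with the $y_1$-axis pointing outward along the diagonal, so that the point is $(0,r)$. Near it, $\Gamma$ is the graph $y_2=H(y_1)$, where
\[
H(y_1):=\sqrt{r^2-\max\{y_1,0\}^2},\qquad\nu(y_1)=\big(\max\{y_1,0\},H(y_1)\big)/r.
\]
Also, $E=\{y_1<k(y_2)\}$, where $k\in C^{1,1}$ and $k(r)=0$. The function $k\circ H$ is of class $C^{1,1}$, vanishes for $y_1\le0$, and is $O(y_1^2)$. Let $d:=y_2-H(y_1)$ and $\beta:=\nu_1k'(H)/(r\nu_2)$. The function $\beta$ is Lipschitz and depends only on $y_1$. For a constant $M>0$, define
\[
\xi_1:=\frac{\max\{y_1-k(y_2),0\}+k(H(y_1))}r,\qquad\xi_2:=\nu_2+\beta d-Md^2.
\]
Then $\xi=\nu$ where $d=0$, and
\[
\Div\xi+\sqrt2\,\chi_E=\sqrt2\,\big(1+(k\circ H)'\big)+\beta-2Md
\]
is Lipschitz. We claim that
\[
\nu_1(\xi_1-\nu_1)=-\nu_1k'(H)\,d/r+O(d^2).
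\]
If $y_1\le0$, then $\nu_1=0$. If $y_1>0$ and $y_1\ge k(y_2)$, then $\xi_1-\nu_1=(k(H)-k(y_2))/r$, and we use $k\in C^{1,1}$. If $0<y_1<k(y_2)$, then $y_1\le Cy_1^2+C|d|$, so $\nu_1=O(|d|)$. Since $\xi_1-\nu_1=O(|d|)$, both sides are then $O(d^2)$. This proves the claim.

By the choice of $\beta$, the terms of first order in $d$ cancel in $\nu\cdot(\xi-\nu)$. Where $M|d|\le1$, we get
\[
|\xi|^2=1+2\nu\cdot(\xi-\nu)+|\xi-\nu|^2\le1-(2M\nu_2-C)\,d^2,
\]
with $C$ independent of $M$. For large $M$, \eqref{xi} holds near the crossing point.

\step3 Set $u:=\sqrt2\,\chi_E$, $f:=u+\Div\xi$, and $\lambda:=\TV(w)$. By \eqref{xi}, $f$ is Lipschitz and compactly supported, $\|f-u\|_G\le1$, and
\[
\int w(f-u)=P(A)+\sum_kc_kP(B_k)=\lambda.
\]
So $\|f-u\|_G=1$. Together with \eqref{wfalse}, this gives \eqref{opt}. Hence, $u$ minimizes \eqref{M}, and by Theorem~\ref{T1} it is the only minimizer.
\end{proof}

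\end{document}
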